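# A short proof of the invariance of the Andersen–Kashaev edge state integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen and Kashaev attach a compact state integral to a shaped triangulation and a charged quantum dilogarithm over a self-dual locally compact abelian group. Their main theorem says that the integral is well defined, and that its modulus is invariant under changes of edge orientations, shaped Pachner moves and gauge transformations. We give a short, complete proof. Periods, edge reversals and gauge transformations all act by translating the edge variables. Each translation produces phases attached to the faces of the tetrahedra, and these cancel on gluing.

## 1. Introduction

**Previous work.** The theorem is stated in [AK, §7.3] without a separate proof. The text before it establishes the Pachner identity for one vertex order, in three stages:

1. The operator pentagon relation is put in Fourier form.
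2. A "beta pentagon relation" over the group $A$ is deduced from a fourfold integral.
3. Kashaev's theorem on automorphic beta pentagon relations [K, Theorem 1] transfers this relation to a quotient $A/B$.

The other assertions are not proved there for a general group.

The fullest treatment I know is the expanded version of [AK2] (Theorem 1; see §§2–5 and 8). It concerns $A=\mathbb R$ and Faddeev's function. It uses line bundles over spaces of boundary cocycles, together with transports between these bundles for changes of vertex order. It also proves results on gluing and meromorphic continuation that are not considered here. Models with states on faces are treated in [AK1] for $\mathbb R$ and in [AM] for $\mathbb R\times\mathbb Z/N$. Related models over other particular groups are in [KLV, GK, Sa].

**What is new.** We prove all assertions of the theorem, for a general group, by one mechanism.

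| Assertion | Translation of the edge variables |
|---|---|
| The integrand is periodic | by a lattice vector |
| Edge orientations do not matter | by a half-period on each reversed edge |
| Gauge invariance | by an imaginary vector |

The Pachner identity for one vertex order is a single unfolding of a lattice sum. The half-period translation then gives all other orders at once. The proof uses no beta pentagon relation over $A$, no face model, no line bundles and no special functions, and it quotes no result about state integrals. Its analytic tools are Fourier uniqueness, Poisson summation and elementary complex analysis. An appendix, not needed for the proof, shows that the dependence on the angles is forced by the other axioms.

**Credit.** The use of the Weil–Gel'fand–Zak transform is due to [AK2]. Lemma 1 is the local form of the Neumann–Zagier relation [NZ]. Lemma 2 is modelled on the classical transformation law of theta characteristics. Lemma 3 is in [K, AK] and is reproved here; unfolding is also a step in [K]. Viewing a gauge transformation as an imaginary shift is an idea I know from [KLV]. I claim no priority for the one-tetrahedron formulas when $A=\mathbb R$.

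## 2. The theorem

### The group

Let $A$ be a locally compact abelian group with $A=2A$. Let $\langle x\rangle$ be a Gaussian exponential: a continuous even function $A\to U(1)$ such that
$$\langle x;y\rangle=\frac{\langle x+y\rangle}{\langle x\rangle\langle y\rangle}$$
is a bicharacter identifying $A$ with its dual. Let $B=B^\perp$ be a subgroup with $A/B$ compact. Then $B$ is discrete and dual to $A/B$, and the self-dual Haar measure gives $A/B$ volume 1.

By duality $A$ has no 2-torsion, so $x/2$ is well defined. (Halving is continuous, because it permutes the continuous characters, and these determine a locally compact abelian group topology [G].)

Put $\mathbf e(r)=\exp(\pi ir)$, and define a product $xy\in\mathbb R/2\mathbb Z$ by $\mathbf e(xy)=\langle x;y/2\rangle$. It is symmetric and biadditive, and
$$\langle x\rangle=\mathbf e(x^2),\qquad \langle x;y\rangle=\mathbf e(2xy),\qquad \hat f(y):=\int_A f(x)\,\mathbf e(2xy)\,dx .$$
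Products of elements of $B$ lie in $\mathbb Z/2\mathbb Z$. Hence $k\mapsto\mathbf e(k^2)$ is a character of $B$, and we can fix a *half-period* $\epsilon\in A$ with
$$k^2=2\epsilon k\qquad(k\in B).$$
The reader may think of $A=\mathbb R$, $B=\mathbb Z$, $\epsilon=\frac12$, with the ordinary product.

The sign $\doteq$ means equality up to a constant factor of modulus one. The constant may depend on the angles.

### The functions

An *angle triple* consists of positive numbers $a,b,c$ with sum 1. For each triple let $f_{a,c}\colon A\to\mathbb C$ be continuous, and put $h_{a,c}=\hat f_{a,c}$. We assume four properties.

**(R) Convergence.** For every compact $K\subset A$, we have $\sum_{k\in B}\sup_{x\in K}|f_{a,c}(x+k)|<\infty$.

**(S) Symmetry.**
$$\overline{f_{a,c}(x)}\doteq\mathbf e(-x^2)f_{c,a}(-x),\qquad h_{a,c}(x)\doteq\mathbf e(-x^2)f_{c,b}(x).$$
In particular $h_{a,c}$ also satisfies (R), and all these functions are bounded and integrable.

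**(P) Pentagon.** The functions $f_j=f_{a_j,c_j}$ satisfy
$$f_1(\mathsf p)f_3(\mathsf q)\doteq f_4(\mathsf q)f_2(\mathsf p+\mathsf q)f_0(\mathsf p)$$
whenever
$$a_1=a_0+a_2,\quad a_3=a_2+a_4,\quad c_1=c_0+a_4,\quad c_3=a_0+c_4,\quad c_2=c_1+c_3. \tag{1}$$
Here $P,Q$ are unitary representations of $A$ on a nonzero Hilbert space with $P_xQ_y=\mathbf e(2xy)Q_yP_x$, and
$$f(\mathsf p)=\int\hat f(x)P_x\,dx,\quad f(\mathsf q)=\int\hat f(x)Q_x\,dx,\quad f(\mathsf p+\mathsf q)=\int\hat f(x)\,\mathbf e(x^2)Q_xP_x\,dx .$$

**(C) Charge.** There is a continuous homomorphism $\ell\colon A\to\mathbb R$ such that $f_{a+\tau,c-\tau}\doteq e^{\tau\ell}f_{a,c}$ for $-a<\tau<c$.

### The state integral

A closed shaped triangulated oriented pseudo 3-manifold $X$ consists of finitely many oriented tetrahedra with ordered vertices $0,1,2,3$. All faces are glued in pairs by maps that preserve the vertex order and reverse the orientation. Put $\operatorname{sgn}T=1$ if the vertex order of $T$ agrees with its orientation, and $-1$ otherwise. Each $T$ carries an angle triple $(a,b,c)$, placed on the edge pairs $01|23$, $02|13$, $03|12$.

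Let $E$ be the set of edges of $X$. A *state* is an element $x\in A^E$. In each tetrahedron put
$$u_1=x_{01}+x_{23},\quad u_2=x_{02}+x_{13},\quad u_3=x_{03}+x_{12},\qquad s=u_1-u_3,\quad t=u_3-u_2 .$$
Define
$$Wh(s,t)=\sum_{k\in B}h(t+k)\,\mathbf e\big(k^2-s(t+2k)\big). \tag{2}$$
This is the formula for $g_{a,c}$ in [AK, §7.3], written in our notation. The weight $\mathcal B_T(x)$ is $Wh_{a,c}(s,t)$ if $T$ is positive, and its complex conjugate if $T$ is negative. Put $\mathcal B_X=\prod_T\mathcal B_T$.

We consider three operations, following [AK1].

- A *change of edge orientations* replaces the vertex orders by any others that the gluings preserve. Each angle stays on its edge.
- A *shaped 2–3 move* replaces two distinct tetrahedra sharing a face by three around a new edge. It preserves the total angle at each of the nine edges of the bipyramid. A 3–2 move is its inverse.
- The *gauge transformation* by $\lambda\in\mathbb R^E$ changes the angles of each $T$ by
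$$(a,b,c)\mapsto(a+\tau,\ b+\sigma,\ c-\sigma-\tau),\qquad(\sigma,\tau)=\operatorname{sgn}T\cdot\big(s(\lambda),t(\lambda)\big). \tag{3}$$

All angles are positive before and after each operation.

**Theorem** (Andersen–Kashaev).

(i) *The function $\mathcal B_X$ descends to a unique function on $(A/B)^E$.*

*Moreover, the modulus of $Z(X)=\int_{(A/B)^E}\mathcal B_X(x)\,dx$ is invariant under*

(ii) *all changes of edge orientations;*

(iii) *all shaped 2–3 and 3–2 moves, with any vertex orders;*

(iv) *all gauge transformations.*

### Comparison with the printed statement

The statement in [AK] needs one correction and leaves two points implicit.

*Conjugation.* The charged dilogarithm of [AK] is $\psi_{a,c}=\overline{f_{a,c}}$, and (S) is their pair of symmetry relations. In the pentagon relation and in the weight, [AK, §7.3] writes $\psi$ where $\bar\psi$ is needed. Indeed, $\psi$ is built from the *reciprocal* of a quantum dilogarithm, and it satisfies the pentagon relation with $\mathsf p$ and $\mathsf q$ exchanged [AM, §3.1]. Taking adjoints and relabelling $j\mapsto4-j$ gives (P). Proposition 4(a) shows that the hypotheses are inconsistent without this correction.

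*Convergence.* No convergence conditions are stated in [AK]. By (S), condition (R) says exactly that the series defining the weights converge normally on compact sets. Compactness of $A/B$ is necessary. The integrand is unchanged when one element is added to every $x_e$, so otherwise the integral diverges unless the integrand vanishes.

*Charge.* The word "charged" is defined in [AK, §8.3], for $A=\mathbb R\times\mathbb Z/N$, by
$$\psi_{a,c}(x,n)=e^{-2\pi ic_\theta ax/\sqrt N}\big/D_\theta\big(x-c_\theta(a+c)/\sqrt N,\ n\big),\qquad c_\theta\in i\mathbb R_{>0},$$
where $D_\theta$ is their quantum dilogarithm. Condition (C) is the only feature of this formula that we use. Proposition 4(b) shows that it is automatic for nowhere vanishing families that depend continuously on the angles.

In this example $N$ is odd and $B=(N^{-1/2},1)\mathbb Z$. Here (R) follows from (C) and the boundedness that [AK] requires, since together they give $|f_{a,c}|\le Ce^{-\delta|\ell|}$ for some $\delta>0$.

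## 3. Proof

Let $x,y$ be states. In a given tetrahedron, write $u_i,s,t$ for the coordinates of $x$, and $v_i,s',t'$ for those of $y$. Local identities are proved with independent edge variables, so they remain true when edges are identified. It is enough to prove them for positive tetrahedra, since the negative case is the complex conjugate.

### 3.1. Phases on faces

Put
$$\omega_T(x,y)=\operatorname{sgn}T\cdot(s't-st'),\qquad (M_yH)(x)=\mathbf e\big(\omega_T(x,y)\big)\,H(x+y).$$
By biadditivity, $M_yM_{y'}\doteq M_{y+y'}$.

**Lemma 1.** *We have*
$$\omega_T(x,y)=\sum_{F}\ \sum_{(d,d')}(x_dy_{d'}-x_{d'}y_d),$$
*where $F$ runs over the four oriented faces of $T$, and $(d,d')$ over the three pairs of consecutive sides of $F$. Thus $\omega_T$ does not depend on the vertex order, and the terms of two glued faces cancel. In particular $\sum_T\omega_T=0$ on $X$.*

*Proof.* Expanding gives
$$s't-st'=\sum_{i\in\mathbb Z/3}(u_iv_{i+1}-u_{i+1}v_i).$$
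Say that an edge has type $i$ if it occurs in $u_i$. Two edges of different types lie in exactly one common face. The oriented faces of a positive tetrahedron are $123$, $032$, $013$, $021$, and around each the types occur in the cyclic order $1,2,3$. This proves the formula. Reversing the orientation of a face negates its term. ∎

### 3.2. Lattice translations: proof of (i)

Let $y\in B^E$. Replacing $k$ by $k-t'$ in (2) gives
$$Wh(s+s',t+t')=\mathbf e(st'-s't)\ \mathbf e\big(t'(s'+t')\big)\ Wh(s,t).$$
The first factor disappears from the product over all tetrahedra, by Lemma 1. The exponent of the second is computed in $\mathbb Z/2\mathbb Z$:
$$t'(s'+t')=v_1v_2+v_2v_3+v_3v_1+v_2^2=\sum_{i<j<l}\big(y_{ij}y_{jl}+y_{jl}y_{il}+y_{il}y_{ij}+y_{il}^2\big).$$
Here we used that the edges $il$ of the four faces are $02,03,03,13$. Gluings preserve the vertex order, so each face of $X$ contributes the same term twice. Hence $\mathcal B_X(x+y)=\mathcal B_X(x)$. ∎

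This argument applies with any functions satisfying (R) in place of the $h_{a,c}$.

### 3.3. Half-period translations: proof of (ii)

**Lemma 2.** *Let $\mathcal B_T'$ be the weight of $T$ for another vertex order. Let $y$ equal $\epsilon$ on the reversed edges and $0$ on the others. Then $\mathcal B_T'\doteq M_y\mathcal B_T$.*

*Proof.* Any reordering is a sequence of adjacent transpositions in which each inverted pair is swapped exactly once and no other pair is swapped. Since $M_yM_{y'}\doteq M_{y+y'}$, it suffices to treat one such transposition. It changes the sign of $T$.

Write $h^*(x)=\overline{h(-x)}$. Replacing $k$ by $-k$ in (2) gives $\overline{Wh(s,-t)}=Wh^*(s,t)$. From (S),
$$h_{a,b}^*(x)\doteq\mathbf e(x^2)h_{a,c}(x),\qquad h_{b,c}^*\doteq f_{a,c}.$$
Below, $f=f_{a,c}$ and $h=h_{a,c}$.

*The transpositions $(01)$ and $(23)$* exchange $u_2$ with $u_3$ and $b$ with $c$. Here $(s',t')=(\epsilon,0)$, and
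$$\mathcal B_T'=Wh_{a,b}^*(s+t,t)\doteq\sum_kh(t+k)\,\mathbf e\big(-s(t+2k)\big)=\mathbf e(\epsilon t)\,Wh(s+\epsilon,t)=M_y\mathcal B_T .$$

*The transposition $(12)$* exchanges $u_1$ with $u_2$ and $a$ with $b$. Here $(s',t')=(-\epsilon,\epsilon)$. We use Poisson summation:
$$\sum_kf(s+k)\,\mathbf e(2rk)=\sum_kh(r+k)\,\mathbf e\big(-2s(r+k)\big).$$
It holds pointwise, because by (R) the periodization of $f(x)\mathbf e(2rx)$ is continuous and its Fourier coefficients $h(r+k)$ are summable. Taking $r=t+\epsilon$ gives
$$\begin{aligned}
\mathcal B_T'=Wh_{b,c}^*(-t,s)&\doteq\mathbf e(st)\sum_kf(s+k)\,\mathbf e\big(2(t+\epsilon)k\big)\\
&=\sum_kh(t+\epsilon+k)\,\mathbf e(-st-2s\epsilon-2sk)\\
&\doteq\mathbf e(-\epsilon t-s\epsilon)\,Wh(s-\epsilon,t+\epsilon)=M_y\mathcal B_T .\qquad∎
\end{aligned}$$

Now let $X'$ arise from $X$ by a change of edge orientations. Let $y\in A^E$ equal $\epsilon$ on the reversed edges and $0$ elsewhere. Lemmas 1 and 2 give $\mathcal B_{X'}(x)\doteq\mathcal B_X(x+y)$. Haar measure is translation invariant, so $Z(X')\doteq Z(X)$. ∎

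### 3.4. Unfolding: proof of (iii)

**Lemma 3.** *If (1) holds and $h_j=\hat f_j$, then for all $x,y\in A$,*
$$\mathbf e(2xy)\,h_1(x)h_3(y)\doteq\int_Ah_0(x-w)h_2(w)h_4(y-w)\,\mathbf e(w^2)\,dw. \tag{4}$$

*Proof.* Each side of (P) equals $\iint L(x,y)\,Q_yP_x\,dx\,dy$, where $L$ is the corresponding side of (4). Both kernels are continuous and integrable. Suppose that an operator of this form vanishes. Conjugation by the operators $Q_vP_u$ multiplies $L$ by an arbitrary character of $A^2$. So every matrix coefficient of $L(x,y)Q_yP_x$ has zero Fourier transform, and $L=0$. ∎

**One vertex order.** Number the vertices of the bipyramid $0,\dots,4$ so that the apexes are $1$ and $3$, and let $T_j$ omit vertex $j$. The move replaces $T_1,T_3$ by $T_0,T_2,T_4$. The chains $T_1+T_3$ and $T_0+T_2+T_4$ have the same boundary, so all five tetrahedra have the same sign. We may take it to be positive. Equality of the total angles at the edges $34,01,23,12,04$ is exactly (1).

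Let $\mathcal B_j$ be the weight of $T_j$. We claim that
$$\int_{A/B}\mathcal B_0\mathcal B_2\mathcal B_4\,dx_{13}\doteq\mathcal B_1\mathcal B_3. \tag{5}$$
The definitions of $s$ and $t$ give
$$t_1=t_0+t_2,\quad t_3=t_2+t_4,\quad s_0=s_1+t_3,\quad s_4=s_3+t_1,\quad s_2=s_0+s_4-t_2 .$$
The quantities $s_1,t_1,s_3,t_3$ do not involve $x_{13}$, while $t_2=x_{13}+x_{04}-x_{03}-x_{14}$.

Expand the integrand as a sum over $k_0,k_2,k_4\in B$, and put
$$k_1=k_0+k_2,\quad k_3=k_2+k_4,\qquad \xi=t_1+k_1,\quad \eta=t_3+k_3,\quad w=t_2+k_2 .$$
The general term is $h_0(\xi-w)h_2(w)h_4(\eta-w)\,\mathbf e(\Theta)$, where
$$\begin{aligned}
\Theta&=k_0^2+k_4^2+w^2-s_0(t_1+2k_1)-s_4(t_3+2k_3)\\
&=w^2-2\xi\eta+\sum_{j=1,3}\big(k_j^2-s_j(t_j+2k_j)\big).
\end{aligned}$$
Fix $k_1$ and $k_3$. The term now depends on $x_{13}$ and $k_2$ only through $w$. So its sum over $k_2$ is periodic in $x_{13}$, and
$$\int_{A/B}dx_{13}\sum_{k_2}=\int_Adw .$$
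By (4), the result is the $(k_1,k_3)$ term of $\mathcal B_1\mathcal B_3$, times a phase common to all terms. Condition (R) justifies the rearrangements. This proves (5).

**All vertex orders.** Take any other total order on the five vertices. Let $y$ equal $\epsilon$ on the reversed edges and $0$ elsewhere. By Lemma 2, each $\mathcal B_j$ is replaced by $M_y\mathcal B_j$, up to a constant phase. By Lemma 1,
$$\omega_{T_0}+\omega_{T_2}+\omega_{T_4}=\omega_{T_1}+\omega_{T_3},$$
since both sides are the sum over the six outer faces. This sum does not involve $x_{13}$. So both sides of (5) are translated by $y$ and multiplied by the same function, and (5) holds for every order.

Finally, let $X'$ arise from $X$ by a 2–3 move. The orders on the two old tetrahedra agree on their common face, so they extend to a total order on the five vertices. This gives vertex orders on $X'$ that its gluings preserve, and by (ii) we may use them to compute $|Z(X')|$. Multiply (5) by the remaining weights and integrate over the edges of $X$. We obtain $|Z(X')|=|Z(X)|$. ∎

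### 3.5. Imaginary translations: proof of (iv)

Let $\iota\colon\mathbb R\to A$ be the homomorphism dual to $\ell$, so that $\mathbf e(2\iota(r)x)=e^{ir\ell(x)}$.

Fix an angle triple, write $f=f_{a,c}$ and $h=h_{a,c}$, and choose $0<2\delta<\min(a,b,c)$. For complex $\sigma,\tau$ with $|\operatorname{Re}\tau|\le\delta$, put
$$h^{\sigma,\tau}=e^{-\sigma\ell}\cdot\widehat{e^{\tau\ell}f}.$$
By (C), the functions $e^{\pm\delta\ell}f$ are integrable. So $h^{\sigma,\tau}(x)$ is jointly continuous, and holomorphic in $(\sigma,\tau)$ for $|\operatorname{Re}\tau|<\delta$.

*Real parameters change the angles.* For $\sigma,\tau\in[-\delta,\delta]$, conditions (C) and (S) give
$$h^{\sigma,\tau}(x)\doteq e^{-\sigma\ell(x)}\mathbf e(-x^2)f_{c-\tau,b}(x)\doteq h_{a+\tau,\,c-\sigma-\tau}(x). \tag{6}$$

*Imaginary parameters translate.* For real $\sigma,\tau$, put $s'=\iota(\sigma)$ and $t'=\iota(\tau)$. Then $h^{i\sigma,i\tau}(x)=\mathbf e(-2s'x)h(x+t')$, so (2) gives
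$$Wh^{i\sigma,i\tau}(s,t)=\mathbf e(s't')\,\mathbf e(st'-s't)\,Wh(s+s',t+t'),\qquad \mathbf e(s't')=e^{i\sigma\tau\,\ell(\iota(1))/2}. \tag{7}$$

*The series converges uniformly in small parameters.* The function $\tau\mapsto h^{0,\tau}(x)$ is bounded on the strip $|\operatorname{Re}\tau|\le\delta$, with boundary values $h^{0,\pm\delta+ir}(x)=h^{0,\pm\delta}(x+\iota(r))$. Apply Cauchy's formula on this strip to $e^{\tau^2}h^{0,\tau}(x)$, and use
$$|e^{-\sigma\ell(x)}|\le e^{\delta|\ell(\iota(r))|}\sum_\pm e^{\pm\delta\ell(x+\iota(r))}\qquad(|\sigma|\le\delta).$$
For $|\sigma|,|\tau|\le\delta/2$ this yields, with a constant $C$ independent of $\sigma,\tau,x$,
$$|h^{\sigma,\tau}(x)|\le C\sum_{\pm,\pm}\int_{\mathbb R}e^{-r^2/2}\,\big|h^{\pm\delta,\pm\delta}(x+\iota(r))\big|\,dr .$$
The four functions $h^{\pm\delta,\pm\delta}$ satisfy (R), by (6). Their translates satisfy it uniformly, because $A/B$ is compact. So the right side satisfies (R). Therefore $Wh^{\sigma,\tau}(s,t)$ is jointly continuous, and holomorphic in $(\sigma,\tau)$ near $0$.

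Now fix $\lambda\in\mathbb R^E$, and in each $T$ define $(\sigma,\tau)$ by (3). For small $z\in\mathbb C$ put
$$\mathcal B_T^z=\begin{cases}Wh^{z\sigma,\,z\tau}(s,t)&\text{if $T$ is positive,}\\[2pt] \overline{Wh^{\bar z\sigma,\,\bar z\tau}(s,t)}&\text{if $T$ is negative,}\end{cases}\qquad \zeta(z)=\int_{(A/B)^E}\prod_T\mathcal B_T^z(x)\,dx .$$
The integrand is periodic by §3.2, and $\zeta$ is holomorphic near $0$. For real $z$, formula (6) gives $|\zeta(z)|=|Z(X_{z\lambda})|$, where $X_{z\lambda}$ is the gauge transform of $X$ by $z\lambda$.

For $z=ir$ with $r$ real, formula (7) and Lemma 1 give
$$\prod_T\mathcal B_T^{ir}(x)=e^{i\kappa r^2}\,\mathcal B_X\big(x+\iota(r\lambda)\big)$$
with a real constant $\kappa$. Hence $\zeta(ir)=e^{i\kappa r^2}Z(X)$. By the identity theorem, $\zeta(z)=e^{-i\kappa z^2}Z(X)$. Thus $|Z(X_{z\lambda})|=|Z(X)|$ for small real $z$.

Gauge transformations act by translations, and the set of positive shapes is convex. So $|Z|$ is locally constant, hence constant, on the segment from $X$ to $X_\lambda$. This completes the proof of the theorem. ∎

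## Appendix. Two facts about the hypotheses

**Proposition 4.** *Let the continuous functions $f_{a,c}$ satisfy (R) and (P).*

(a) *Suppose that each $f_{a,c}$ is nonzero on a dense set, and that (S) holds for $\overline{f_{a,c}}$ instead of $f_{a,c}$, as in the literal text of [AK, §7.3]. Then $A=0$.*

(b) *Suppose that (S) holds, that the $f_{a,c}$ vanish nowhere, and that $|f_{a,c}(x)|$ is continuous in $(a,c)$. Then (C) holds.*

*Proof.* In both cases the $h_{a,c}$ are integrable, so Lemma 3 applies. Fourier inversion of (4) in $y$ gives
$$h_1(x)f_3(u-x)\doteq f_4(u)\int_Ah_0(x-w)h_2(w)\,\mathbf e(w^2-2wu)\,dw. \tag{8}$$

(a) In this case
$$\overline{f_{a,c}(x)}\doteq\mathbf e(x^2)f_{c,a}(-x),\qquad\overline{h_{a,c}(x)}\doteq\mathbf e(-x^2)h_{a,b}(-x).$$
Set $x=0$ in (8), conjugate, and replace $u$ by $-u$. The result is (8) at $x=0$ for the five pairs
$$(a_2,b_2),\ (a_1,b_1),\ (a_0,b_0),\ (c_3,a_3),\ (c_4,a_4),$$
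except that $\mathbf e(w^2)$ has become $\mathbf e(-3w^2)$. These pairs again satisfy (1), so (8) itself also holds for them. By Fourier uniqueness, $\mathbf e(4w^2)=\langle2w\rangle$ is constant on a dense set, hence everywhere. Since $A=2A$, the bicharacter is trivial, and $A=0$.

(b) Fix $0<\tau<1$, and put $r_{a,c}=f_{a+\tau,c-\tau}/f_{a,c}$ for $c>\tau$. Choose a triple $(a_3,b_3,c_3)$ and numbers
$$0<a_4<a_3,\qquad\tau<c_4<c_3,\qquad0<c_0<b_3 .$$
Then (1) determines all remaining angles, and they are positive. In particular $c_1=a_4+c_0$ and $b_1=b_3+c_4-c_0$.

Add $\tau$ to $a_3,a_4,c_1$ and subtract it from $c_3,c_4,b_1$. This preserves (1) and the integral in (8). Dividing the two instances of (8) and using (S), we get
$$r_{c_1,b_1}(x)\,r_{a_3,c_3}(u-x)\doteq r_{a_4,c_4}(u). \tag{9}$$
Setting $x=0$ and $x=u$ shows that the three functions are proportional. By (9) they are then multiples of one homomorphism $\chi_\tau\colon A\to\mathbb C^\times$. Any two choices of $(a_3,c_3)$ admit a common $(a_4,c_4)$, so $r_{a,c}=r_{a,c}(0)\chi_\tau$ with $\chi_\tau$ independent of $(a,c)$.

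Vary $c_0$ alone in (9), with $a_4$ near $0$ and $c_4$ near $\tau$. This shows that $|r_{a,c}(0)|$ depends only on $a+c$. By (S) it equals 1 when $c=a+\tau$, so it always equals 1.

Condition (S) also gives $\overline{r_{a,c}(x)}\doteq1/r_{c-\tau,a+\tau}(-x)$. Hence $\chi_\tau$ is real, and it is positive because $A=2A$. Finally, $\chi_{\tau+\tau'}=\chi_\tau\chi_{\tau'}$ for $\tau+\tau'<1$, and $\chi_\tau(x)$ is continuous in $\tau$. Therefore $\chi_\tau=e^{\tau\ell}$ for a continuous homomorphism $\ell\colon A\to\mathbb R$. ∎
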